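# Bootstrapping debiased and thresholded ridge regression without a leverage condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Politis proved bootstrap validity for debiased and thresholded ridge regression. They assume that every observation has a polynomially small weight in every contrast, and that the contrasts are linearly independent. We construct a bootstrap that needs neither assumption and remains valid whenever their theorem applies.

Suppose the errors have $m>2$ moments and $s$ coefficients are selected. After a vanishing Gaussian perturbation of the estimator, our bootstrap estimates its entire joint law in total variation when $s=o(n^{1-2/m})$, whatever the leverages. We deduce coverage results for the unperturbed estimator. The threshold is optimal up to one logarithm: no method is uniformly consistent once $s\gtrsim n^{1-2/m}\log n$.

## 1. Setting and known results

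Let $y=X\beta+\varepsilon$, where $X\in\mathbb R^{n\times p}$ is deterministic. The errors are i.i.d. with variance $\sigma^2$ and law $F$ in
$$\mathcal F=\{F:\ \mathbb E\varepsilon_1=0,\ \mathbb E|\varepsilon_1|^m\le\mu\},\qquad m>2 .$$
Let $X=P\Lambda Q^\top$ be the thin singular value decomposition, with singular values $\lambda_1\ge\dots\ge\lambda_{\min}>0$. Put $\theta=QQ^\top\beta$. The debiased ridge estimator of [ZP], with penalty $\rho$, is $Ay$, where
$$A=Q\,\mathrm{diag}(w_j)P^\top,\qquad w_j=\frac{\lambda_j(\lambda_j^2+2\rho)}{(\lambda_j^2+\rho)^2}\le\frac1{\lambda_j}.$$
Write $|\cdot|$ for the Euclidean norm. Since $1-w_j\lambda_j=\rho^2/(\lambda_j^2+\rho)^2$, there is a deterministic vector $v$ with
$$Ay-\theta=A(\varepsilon+v),\qquad |v|\le\rho^2|\theta|/\lambda_{\min}^3. \tag{1}$$

For a threshold $\vartheta$, let
$$\hat S=\{j:|(Ay)_j|>\vartheta\},\qquad S=\{j:|\theta_j|>\vartheta\},\qquad s=|S|\ge1 .$$
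A subscript $S$ on $A$, $Q$ or $\theta$ sets the rows outside $S$ to zero. The thresholded estimator is $\hat\theta=A_{\hat S}y$.

For a contrast matrix $M$, the statistic of [ZP] is
$$W=\max_i\frac{|(M\hat\theta-M\beta)_i|}{\hat\tau_i},\qquad \hat\tau_i^2=|(MA_{\hat S})_i|^2+\frac1n .$$
Define $\tau_i$ in the same way with $S$ in place of $\hat S$, and let $\ell_i=(MA_S)_i/\tau_i\in\mathbb R^n$. Thus $|\ell_i|\le1$. Let $k$ be the number of nonzero $\ell_i$, and put
$$L=\log(n+k),\qquad \ell_{\max}=\max_{i,l}|\ell_{il}|,\qquad \|x\|_M=\max_i|\ell_i\cdot x| .$$

In this notation, the assumptions of [ZP] are as follows.

* **A1.** $cn^\eta\le\lambda_{\min}\le\lambda_1\le C\sqrt n$ and $|\theta|=O(n^{\alpha_\theta})$, where $0<\eta\le1/2$ and $0<\alpha_\theta<3\eta$.
* **A2.** $\rho=O(n^{2\eta-\delta})$, where $(\eta+\alpha_\theta)/2<\delta<2\eta$.
* **A3.** $m>4$.
* **A4.** $p=O(n^{\alpha_p})$ and $\vartheta\asymp n^{-\nu_0}$, where $0<\nu_0<\eta-\alpha_p/m$. The ratios $|\theta_j|/\vartheta$ avoid a fixed neighbourhood of $1$.
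* **A5.** $1\le k=O(n^{\alpha_M})$ with $\alpha_M<m\eta$. The nonzero rows of $MQ_S$ have norms of order $1$. The entries of $M\theta_{S^c}$ and $M(\beta-\theta)$ are uniformly $o((n\log n)^{-1/2})$.
* **A6.** $\vartheta\|\theta_{S^c}\|_1=O(n^{-\alpha_\sigma})$ and $s=O(n^{2\eta-2\alpha_\sigma})$, where $0<\alpha_\sigma\le\eta$.
* **A7.** The nonzero $\ell_i$ are linearly independent, and one of the following holds:
  * (a) $\ell_{\max}=o\big(\min\{n^{(\alpha_\sigma-1)/2},n^{-1/3}\}\log^{-3/2}n\big)$;
  * (b) $\alpha_\sigma<1/2$, $k=o(n^{\alpha_\sigma}\log^{-3}n)$ and $\ell_{\max}=O(n^{-\alpha_\sigma}\log^{-3/2}n)$.

Under A1–A7, Theorems 2 and 3 of [ZP] show that a Gaussian bootstrap statistic $W^*$ and its conditional $(1-\alpha)$-quantile $\hat c$ satisfy
$$\sup_x|\mathbb P^*(W^*\le x)-\mathbb P(W\le x)|\to_p0,\qquad \mathbb P(W\le\hat c)\to1-\alpha. \tag{2}$$

The best results I know of elsewhere are of two kinds.

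**Gaussian approximation.** Zhang and Politis [ZP2] treat dependent errors. Wang, Zhang and Zhang [WZZ] treat general spectral estimators and allow singular covariance.

The sharpest general bounds are due to Chernozhukov, Chetverikov, Kato and Koike [CCKK]; see also [GZ, LM]. For bounded errors and any covariance, they give an error of order $\ell_{\max}L^{3/2}$ up to a further logarithmic factor. They also prove nearly matching lower bounds and polynomial-moment versions.

Such results weaken A7, but they cannot remove it. Take $p=1$, $X=\sqrt n\,e_1$ and $M=\beta=\rho=1$. Then A1–A6 hold for $m>4$, yet $W=|\varepsilon_1|/\sqrt2+o_p(1)$.

**Residual bootstrap.** For least squares, Bickel and Freedman [BF] proved consistency in the Mallows metric. They need $p=o(n)$ for one contrast and $p=o(\sqrt n)$ for the joint law. Lopes [Lo] treats single contrasts for ridge regression.

For the joint law, the Mallows method stops at $\sqrt n$. For two-point errors, even the empirical law $F_n$ of the true errors has $\mathbb E\,\mathcal W_2^2(F_n^{\otimes s},F^{\otimes s})\asymp s/\sqrt n$, where $\mathcal W_2$ is the Mallows (Wasserstein) distance.

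## 2. The procedure and the new results

Fix an integer $J\ge m/2-1$ and a bandwidth $a\in(0,1]$. Let $\phi$ be the standard normal density and $\mathrm{He}_j$ the probabilists' Hermite polynomials. In Theorem 1 and Sections 3–5, constants depend only on $m,\mu,J$.

**Step 1: split.** Apply Lemma 5 below, by any fixed rule, to the columns of $X$ indexed by $\hat S$. This gives disjoint sets $I,B_0,\dots,B_J$ and prediction matrices $\Phi_j$. Form the residuals
$$R_{lj}=y_l-(\Phi_jy_{B_j})_l,\qquad l\in I,\quad 0\le j\le J.$$
If the lemma does not apply, put $G=\delta_0$ and go to Step 3.

**Step 2: correct.** For $u\in[-1,1]^J$, let $\pi_u$ be the probability density proportional to $\max\{p_u,1/2\}\,\phi$, where
$$p_u(z)=1+\sum_{j=1}^J\frac{u_1\cdots u_j}{j!}\,\mathrm{He}_j(z).$$
Let $u_{lj}$ be $(R_{lj}-R_{l0})/a$ clipped to $[-1,1]$. Let $G$ be the law of $R_{l0}+aU$, where $l$ is uniform on $I$ and, given $l$, $U\sim\pi_{u_l}$.

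**Step 3: resample.** Draw $\varepsilon^*_1,\dots,\varepsilon^*_n$ i.i.d. from $\bar G$, the translate of $G$ with mean zero. With an independent $g^*\sim N(0,I_n)$, put
$$\xi^*=A_{\hat S}(\varepsilon^*+ag^*),\qquad W^*=\max_i|(M\xi^*)_i|/\hat\tau_i .$$
From now on, $\hat c$ is the conditional $(1-\alpha)$-quantile of this $W^*$.

Since $F$ may be discrete, the total variation result concerns the perturbed estimator
$$\hat\theta^a=A_{\hat S}(y+\sqrt2\,a\,g),\qquad g\sim N(0,I_n)\text{ independent of }y.$$
The perturbation multiplies the error variance by $1+2a^2/\sigma^2$, and we will let $a\to0$. Define
$$\mathcal E_n=\mathbb P(\hat S\ne S)+\frac1{a^3}\sqrt{\frac{s}{n^{1-2/m}}}+\frac1a\left(\frac{\rho^2|\theta|}{\lambda_{\min}^3}+\sqrt{\frac sn}\,|X\theta_{S^c}|\right).$$

**Theorem 1 (the whole law).** For every $X$, $\beta$, $\rho\ge0$, $a\in(0,1]$ and $F\in\mathcal F$,
$$\mathbb E\,d_{TV}\big(\mathcal L(\hat\theta^a-\theta_S),\ \mathcal L(\xi^*\mid y)\big)\le C\mathcal E_n .$$
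Moreover, let $M$ have any number of rows, with $M(\beta-\theta_S)=0$ and $MA_S\neq0$. Let $W^a$ be $W$ computed from $\hat\theta^a$. Then
$$|\mathbb P(W^a\le\hat c)-(1-\alpha)|\le C\sqrt{\mathcal E_n}.$$

The proof works for any selection rule $\hat S$ and any deterministic nonempty $S$. In particular, it covers least squares without selection when $p=o(n^{1-2/m})$. For every $m>4$ this passes the $\sqrt n$ barrier, in a different metric from that of [BF].

For the unperturbed estimator we use the following condition.

**(M)** $k\ge1$, the nonzero $|\ell_i|$ are bounded away from zero, and $\sqrt L\max_i|(M(\beta-\theta_S))_i|/\tau_i\to0$.

Condition (M) follows from A1, A2 and A5, because these give $w_j\ge c/\sqrt n$ and $L\asymp\log n$, while $\tau_i\ge n^{-1/2}$.

**Theorem 2 (the original estimator).** Fix $F\in\mathcal F$ with $\sigma>0$. Assume (M) and $aL\to0$.

1. If $\mathcal E_n\to0$, then
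$$\limsup_n\mathbb P\big(W\le\hat c-(\log n)^{-1/2}\big)\le1-\alpha\le\liminf_n\mathbb P\big(W\le\hat c+(\log n)^{-1/2}\big).$$
2. If $\mathcal E_n\to0$ and $F$ has an absolutely continuous density $f$ whose score $(f'/f)(\varepsilon_1)$ is sub-Gaussian, then (2) holds.
3. If A1–A7 hold, then (2) holds, with no condition on $\mathcal E_n$ and no density assumption.

Part 2 covers normal, Laplace, logistic and Student errors. Part 3 shows that the new procedure covers the whole range of [ZP].

**When does $\mathcal E_n\to0$?** We use Whittle's inequality [Wh] throughout:
$$\mathbb E|x\cdot\varepsilon|^m\le C|x|^m. \tag{3}$$
Assume A1, A2 and A4, with any $m>2$. The bound in (1) is then polynomially small. The rows of $A$ have norm at most $1/\lambda_{\min}$, so (3) and a union bound give $\mathbb P(\hat S\ne S)=O(p(\lambda_{\min}\vartheta)^{-m})\to0$.

Hence $\mathcal E_n\to0$ for some $a\to0$ as soon as
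$$s=o(n^{1-2/m})\qquad\text{and}\qquad s\,|X\theta_{S^c}|^2=o(n).$$

Suppose also that A5 holds, $\theta_{S^c}=0$, and $s\le n^{1-2/m-c}$ for some $c>0$. Then parts 1 and 2 of Theorem 2 apply with $a=(\log n)^{-2}$, and nothing replaces A7. This bound on $s$ already follows from A6 when $m>1/\alpha_\sigma$.

**Theorem 3 (optimality).** Fix $m>2$, $\mu>0$ and $c>0$, and let $cn^{1-2/m}\log n\le s\le n^{1-c}$. There are a constant $c'>0$ and models satisfying A1, A2 and A4–A6, with $p=s$, $X^\top X=nI$ and $M=I$, such that for all large $n$,
$$\inf_{\hat H}\sup_{F\in\mathcal F}\mathbb P_F\big(d_{\text{Lévy}}(\hat H,\mathcal L_F(W))\ge c'\big)\ge c'.$$
The infimum is over all estimators, even those that know $\beta$. The same holds for $W^a$, for any $a\le1$.

The Lévy distance is at most the Kolmogorov and total variation distances. So the exponent $1-2/m$ in Theorem 1 cannot be improved by any method. The lower bound is minimax, and a factor $\log n$ remains between the two bounds. As in [ZP], the upper bounds need i.i.d. errors and consistent selection.

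The proof of Theorem 1 has two parts. Section 3 shows that any estimate of the error law that is as accurate as an empirical measure can be used for resampling. Section 4 shows that $G$ is that accurate.

## 3. A stability inequality for linear images of product measures

Let $T\in\mathbb R^{d\times n}$ satisfy $TT^\top=I_d$. For a law $F$ on $\mathbb R$, write
$$\Pi_F=\mathcal L(TY+aZ),\qquad Y\sim F^{\otimes n},\quad Z\sim N(0,I_d)\text{ independent}.$$
Write $Fq=\int q\,dF$ and $\mathbb E_\Omega[\cdot]=\mathbb E[\mathbf 1_\Omega\,\cdot]$.

**Proposition 4.** Let $F\in\mathcal F$ and $N\ge1$. Let $G$ be a random probability measure and $\Omega$ an event. Suppose that $\mathbb E_\Omega\int|x|^m\,dG\le\mu$ and that
$$\mathbb E_\Omega(Gq-Fq)^2\le F(q^2)/N \tag{4}$$
for every measurable $q$ of at most linear growth. Then
$$\mathbb E_\Omega\,d_{TV}(\Pi_F,\Pi_{\bar G})\le\frac C{a^2}\left(\frac{d+a^2n/N}{N^{1-2/m}}\right)^{1/2}.$$

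**Proof.** Discard the zero columns of $T$, and denote the others by $T_l$. Put
$$h_l=|T_l|^2,\qquad b_l=a/\sqrt{h_l},\qquad Z_l=T_l\cdot Z/\sqrt{h_l}.$$
Then $\sum_lb_l^{-2}=d/a^2$. We will compare $F$ and $G$ at resolution $b_l$ in coordinate $l$.

In Steps 1–3, fix a realization of $G$ on $\Omega$. Let $\nu$ be its mean, and put $\Delta=G-F$ and $F_t=(1-t)F+tG$.

*Step 1: a formula for the derivative.* For an indicator function $\chi$ on $\mathbb R^d$, set
$$\Psi(t)=\mathbb E\,\chi\big(T(Y-t\nu\mathbf 1)+aZ\big),\qquad Y\sim F_t^{\otimes n}.$$
Then $\Psi(0)=\Pi_F\chi$ and $\Psi(1)=\Pi_{\bar G}\chi$.

Let $\phi_b$ be the $N(0,b^2)$ density, and let $Y_0\sim F_t$ and $Z_0\sim N(0,1)$ be independent. Fix $t\in(0,1)$. In Step 3 we construct functions $\zeta_b(y,z)$ such that, for every bounded $q$,
$$\mathbb E[q(Y_0+bZ_0)\zeta_b(Y_0,Z_0)]=\int q\,(\Delta*\phi_b)-\frac\nu b\,\mathbb E[q(Y_0+bZ_0)Z_0]. \tag{5}$$

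Differentiate $\Psi$ by the product rule. In the $l$-th term, condition on the other coordinates of $Y$ and on the component of $Z$ orthogonal to $T_l$. The integrand becomes a function $q(Y_l+b_lZ_l)$. The two terms on the right of (5) are then the derivatives due to the changing law of $Y_l$ and to its shift $-t\nu$. Therefore
$$\Psi'(t)=\mathbb E\Big[\chi\big(T(Y-t\nu\mathbf 1)+aZ\big)\sum_l\zeta_{b_l}(Y_l,Z_l)\Big]. \tag{6}$$

*Step 2: the second moment of the sum.* Put $\bar\zeta_b(z)=\mathbb E\zeta_b(Y_0,z)$. Taking $q=1$ in (5) shows that $\bar\zeta_b$ has Gaussian mean zero. Write $\|\cdot\|_\phi$ for the $L^2(\phi)$ norm. We claim that
$$\mathbb E\Big(\sum_l\zeta_{b_l}(Y_l,Z_l)\Big)^2\le\sum_l\Big(\mathbb E\zeta_{b_l}^2+\frac{b_l^2}{a^2}\|\bar\zeta_{b_l}\|_\phi^2\Big). \tag{7}$$

Given $Z$, the summands are independent. Their conditional variances contribute at most the first term.

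For the conditional mean $\sum_l\bar\zeta_{b_l}(Z_l)$, let $\Sigma$ be the correlation matrix of $(Z_l)$. Since $T^\top T\preceq I$, we have $\Sigma\preceq\mathrm{diag}(1/h_l)$. The Schur product theorem then gives, for every entrywise power $j\ge1$,
$$\Sigma^{\circ j}\preceq\mathrm{diag}(1/h_l)\circ\Sigma^{\circ(j-1)}=\mathrm{diag}(1/h_l).$$
Expand each $\bar\zeta_{b_l}$ in Hermite polynomials, and use $\mathbb E\,\mathrm{He}_i(Z_l)\mathrm{He}_j(Z_{l'})=\mathbf 1_{i=j}\,j!\,\Sigma_{ll'}^j$. This bounds the second moment of the conditional mean by $\sum_l\|\bar\zeta_{b_l}\|^2_\phi/h_l$, which proves (7).

*Step 3: construction of $\zeta_b$.* Put
$$b_0=1+(2\mu)^{1/m},\qquad t_*=\min(t,1-t),\qquad V=b_0^2+\int x^2\,d(F+G).$$
Define the tail set $\mathcal T=\{|x|>b\}$ if $b>b_0$, and $\mathcal T=\mathbb R$ otherwise. In both cases $F_t(\mathcal T)\le V/b^2$.

Let $f_0=F|_{\mathcal T}*\phi_b$ and $f_1=G|_{\mathcal T}*\phi_b$. With the convention $0/0=0$, set
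$$\zeta^{\rm tail}(y,z)=\mathbf 1_{\mathcal T}(y)\,\frac{f_1-f_0}{(1-t)f_0+tf_1}(y+bz),\qquad D_b=\int\frac{(f_1-f_0)^2}{f_0+f_1}.$$
Then $\mathbb E[q(Y_0+bZ_0)\zeta^{\rm tail}]=\int q(f_1-f_0)$. Also
$$\mathbb E(\zeta^{\rm tail})^2\le\frac{D_b}{t_*},\qquad \|\bar\zeta^{\rm tail}\|_\phi^2\le F_t(\mathcal T)\,\mathbb E(\zeta^{\rm tail})^2\le\frac{VD_b}{b^2t_*}, \tag{8}$$
where the second bound is Cauchy–Schwarz in $y$.

For $b\le b_0$, take $\zeta_b=\zeta^{\rm tail}-\nu z/b$. This satisfies (5). Put $\Gamma_b=0$ in this case.

For $b>b_0$ we must also represent the part of $\Delta$ on $[-b,b]$. Let $F^\flat$ be $F$ conditioned on $[-b_0,b_0]$, a set of $F$-mass at least $1/2$. Let $\omega=dF^\flat/dF_t$, so that $\omega\le2/t_*$. Writing $\kappa=(x-y)/b$, define
$$q_{y,z}(x)=\mathbf 1_{|x|\le b}\,e^{\kappa z-\kappa^2/2}-1-\kappa z,$$
$$\gamma(y,z)=\int q_{y,z}\,d\Delta,\qquad \Gamma_b=\int\|\gamma(y,\cdot)\|_\phi^2\,F^\flat(dy).$$
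Since $\Delta$ has mass $0$ and first moment $\nu$,
$$\int_{|x|\le b}e^{\kappa z-\kappa^2/2}\,\Delta(dx)=\gamma(y,z)+\nu z/b .$$
Moreover, $\mathbb E[q(y+bZ_0)e^{\kappa Z_0-\kappa^2/2}]=\mathbb Eq(x+bZ_0)$. Hence (5) holds for
$$\zeta_b(y,z)=\zeta^{\rm tail}(y,z)+\omega(y)\gamma(y,z)+(\omega(y)-1)\,\nu z/b .$$

The second term has second moment at most $2\Gamma_b/t_*$, and its average over $y\sim F_t$ has squared norm at most $\Gamma_b$. The third term has second moment at most $2\nu^2/(b^2t_*)$, and its average over $y$ is zero.

Together with (8), this gives, in both ranges of $b$,
$$\mathbb E\zeta_b^2+\frac{b^2}{a^2}\|\bar\zeta_b\|_\phi^2\le\frac{CV}{a^2t_*}\Big(D_b+b^2\Gamma_b+\frac{\nu^2}{b^2}\Big).$$
Since $\int_0^1t_*^{-1/2}dt<\infty$, (6) and (7) yield
$$d_{TV}(\Pi_F,\Pi_{\bar G})\le\frac{C\sqrt V}{a}\Big(\sum_l\big[D_{b_l}+b_l^2\Gamma_{b_l}+\nu^2b_l^{-2}\big]\Big)^{1/2}. \tag{9}$$

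*Step 4: averaging over $G$.* Put $K=N^{1/m}\ge1$. We have $\mathbb E_\Omega V\le C$, and (4) gives $\mathbb E_\Omega\nu^2\le C/N$. Next we show that
$$\mathbb E_\Omega D_b\le\frac{CK^2}{Nb^2}. \tag{10}$$

In both ranges of $b$ we have $\mathbb E_\Omega(F+G)(\mathcal T)\le Cb^{-m}$. Since $D_b\le(F+G)(\mathcal T)$, this proves (10) for $b\ge K$.

Now let $b<K$. Applying (4) to $y\mapsto\mathbf 1_{\mathcal T}(y)\phi_b(x-y)$ gives
$$\mathbb E_\Omega(f_1-f_0)^2(x)\le f_0(x)/(Nb).$$
So the interval $[-2K,2K]$ contributes at most $4K/(Nb)$ to $\mathbb E_\Omega D_b$. Its complement contributes at most the expected mass of $f_0+f_1$ there. That mass is bounded by
$$\mathbb E_\Omega(F+G)(|x|>K)+Cb^{-m}\,\mathbb P(b|Z_0|>K)\le CK^{-m}=C/N.$$
Since $K/b>1$, (10) follows.

Finally, let $m'=\min(m,4)$ and $|y|\le b_0<b$. If $|x|\le b$, then $|\kappa|\le2$ and
$$\|q_{y,\cdot}(x)\|_\phi^2=e^{\kappa^2}-1-\kappa^2\le C\kappa^4.$$
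If $|x|>b$, then $\|q_{y,\cdot}(x)\|_\phi^2=1+\kappa^2$. In either case the squared norm is at most $C((|x|+b_0)/b)^{m'}$. By (4) and Fubini's theorem,
$$\mathbb E_\Omega\,b^2\Gamma_b\le\frac{Cb^{2-m'}}N\le\frac CN\Big(\frac{K^2}{b^2}+K^{2-m}\Big).$$
The last inequality is immediate for $m\ge4$. For $m<4$, consider $b\le K$ and $b>K$ separately.

The sum in (9) therefore has $\mathbb E_\Omega$ at most $C(K^2/N)(d/a^2+n/N)$. Cauchy–Schwarz completes the proof. ∎

## 4. Estimating the error law

**Lemma 5 (splitting any design).** Let $X'\in\mathbb R^{n\times s}$, $s\ge1$, and suppose that $(J+2)s\exp\{-n/(16(J+2)s)\}<1$. There are disjoint sets $I,B_0,\dots,B_J\subset\{1,\dots,n\}$ with $|I|\ge n/(2J+4)$, and matrices $\Phi_j\in\mathbb R^{I\times B_j}$, such that
$$\Phi_jX'_{B_j}=X'_I,\qquad\|\Phi_j\|_{\rm op}\le C,\qquad\max_l|(\Phi_j)_l|^2\le Cs/n .$$
Here subscripts select rows.

**Proof.** We use two known results.

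* [CLM, Lemma 1] For any $n\times s$ matrix $X'$ and any $h>0$, there is a diagonal matrix $D$ with entries in $[0,1]$, at most $s/h$ of which differ from $1$, such that all leverage scores of $DX'$ are at most $h$.
* [Tr] Consider a sum of independent positive semidefinite matrices of dimension at most $s$, each of norm at most $h$. If the sum has mean $\lambda I$, then its least eigenvalue is below $\lambda/2$ with probability at most $se^{-\lambda/(8h)}$.

Take $h=2s/n$. Let the columns of $U$ be an orthonormal basis for the range of $DX'$. The rows of $U$ have squared norm at most $h$.

Assign the indices independently and uniformly to $J+2$ classes. With positive probability, every class $B$ satisfies $U_B^\top U_B\succeq(2J+4)^{-1}\mathrm{Id}$. Fix such a partition.

At least $n/2$ indices have $D_{ll}=1$, so some class contains at least $n/(2J+4)$ of them. Let $I$ consist of those indices, and call the other classes $B_0,\dots,B_J$. Set
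$$\Phi_j=U_I(U_{B_j}^\top U_{B_j})^{-1}U_{B_j}^\top D_{B_jB_j},$$
or $\Phi_j=0$ if $DX'=0$. Then $\Phi_jX'_{B_j}=(DX')_I=X'_I$. The factor to the right of $U_I$ has operator norm at most $\sqrt{2J+4}$, which gives both norm bounds. ∎

In the rest of this section, run Steps 1 and 2 with the deterministic set $S$, assuming Lemma 5 applies. Let $G^S$ be the result for the data $y$. Let $G^\circ$ be the result for the data $X\theta_S+\varepsilon$. Put $F_a=F*N(0,a^2)$.

The correction in Step 2 adapts the idea of estimating Taylor terms from independent sample splits; see [JH, KL].

**Proposition 6.** Suppose $s\le a^2n^{1-2/m}$. Then $\mathbb E\int|x|^m\,dG^\circ\le C$. There is an event $\Omega$ with
$$\mathbb P(\Omega^c)\le C\Big(\frac{s}{a^2n^{1-2/m}}\Big)^{m/2}$$
such that every measurable $q$ of at most linear growth satisfies
$$\mathbb E_\Omega(G^\circ q-F_aq)^2\le\frac{C}{a^2n}\,F_a(q^2). \tag{11}$$
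Moreover, for every realization of the errors,
$$\mathcal W_2(G^S,G^\circ)\le C|X\theta_{S^c}|/\sqrt n. \tag{12}$$

**Proof.** The definition of $\pi_u$ gives, uniformly over $u,u'\in[-1,1]^J$,
$$c\phi\le\pi_u\le C(1+|z|)^J\phi,\qquad|\pi_u-\pi_{u'}|\le C|u-u'|(1+|z|)^J\phi. \tag{13}$$

For $G^\circ$, the residuals are
$$R_{lj}=\varepsilon_l+ae_{lj},\qquad e_{lj}=-(\Phi_j\varepsilon_{B_j})_l/a .$$
The vectors $\varepsilon_I,(e_{l0})_l,\dots,(e_{lJ})_l$ are independent. Put $\|e_l\|=\max_j|e_{lj}|$. By (3),
$$\mathbb E\|e_l\|^m\le C\big(s/(a^2n)\big)^{m/2}\le C/n. \tag{14}$$
With (13), this gives the moment bound. Let $\Omega=\{\max_l\|e_l\|\le1/2\}$. A union bound using the first inequality in (14) gives the estimate for $\mathbb P(\Omega^c)$.

*Expansion of one component.* Work on $\Omega$, fix $l$, and drop it from the notation. No clipping occurs, so $u_j=e_j-e_0$. The $l$-th component of $G^\circ$ is the law of $\varepsilon_l+a(e_0+U)$ with $U\sim\pi_u$.

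Since $\mathrm{He}_j\phi=(-1)^j\phi^{(j)}$, Taylor expansion gives
$$\frac{p_u(z-e_0)\phi(z-e_0)}{\phi(z)}=\sum_{i\ge0}c_i(e)\frac{\mathrm{He}_i(z)}{i!},\qquad c_i(e)=\sum_{j=0}^{\min(i,J)}\binom ij\,u_1\cdots u_j\,e_0^{\,i-j}.$$
Here $c_0=1$ and $|c_i|\le(3\|e\|)^i$.

For $1\le i\le J$, the polynomial $c_i$ is homogeneous of degree $i$ and affine in each of $e_1,\dots,e_J$. When $e_1=\dots=e_J=0$, it equals $(e_0-e_0)^i=0$. Consequently:

> (∗) For $1\le i\le J$, every monomial of $c_i$ contains some $e_j$, $j\ge1$, to exactly the first power.

Let $J_0=\lceil m/2\rceil-1\le J$. Replacing $p_u$ by $\max\{p_u,1/2\}$ changes it by at most
$$2^{J_0}|p_u-1|^{J_0+1}\le C\|e\|^{J_0+1}(1+|z|)^{J(J_0+1)}.$$
So the normalizing constant of $\pi_u$ is $1+O(\|e\|^{J_0+1})$. We also have $\phi(z-e_0)/\phi(z)\le e^{|z|/2}$ and $\sum_{i>J_0}c_i^2/i!\le C\|e\|^{2J_0+2}$. Since $J_0+1\ge m/2$, it follows that
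$$\Big\|\frac{\pi_u(\cdot-e_0)}\phi-1-\sum_{i=1}^{J_0}c_i(e)\frac{\mathrm{He}_i}{i!}\Big\|_\phi\le C\|e\|^{m/2}. \tag{15}$$

*Proof of (11).* Put
$$q_i(x)=\mathbb E[q(x+aZ_0)\mathrm{He}_i(Z_0)]/i!,\qquad \tilde q(x)^2=\mathbb Eq(x+aZ_0)^2 .$$
Then $|q_i|\le\tilde q$ and $F(\tilde q^2)=F_a(q^2)$. By (15) and Cauchy–Schwarz, on $\Omega$,
$$G^\circ q=\frac1{|I|}\sum_{l\in I}\Big(q_0(\varepsilon_l)+\sum_{i=1}^{J_0}c_i(e_l)q_i(\varepsilon_l)+\mathrm{rem}_l\Big),\qquad|\mathrm{rem}_l|\le C\|e_l\|^{m/2}\tilde q(\varepsilon_l).$$
We bound the three parts in mean square, and may now drop the indicator of $\Omega$.

* The first part is an i.i.d. average with mean $F_aq$ and variance at most $CF_a(q^2)/n$.
* The bound on the remainder has mean square at most $CF_a(q^2)/n$, by independence and (14).
* By (∗), the middle part is a sum of boundedly many terms $|I|^{-1}\sum_le_{lj}Y_l$ with $j\geq1$. Here $Y_l$ is $q_i(\varepsilon_l)$ times a monomial of degree less than $m/2$ in the other $e_{lj'}$.

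In the last case, $Y$ is independent of $\varepsilon_{B_j}$ and $\mathbb EY_l^2\le CF_a(q^2)$. Therefore
$$\mathbb E\Big(\frac1{|I|}\sum_le_{lj}Y_l\Big)^2=\frac{\sigma^2\,\mathbb E|\Phi_j^\top Y|^2}{a^2|I|^2}\le\frac{C}{a^2n}F_a(q^2).$$
This proves (11).

*Proof of (12).* By (13), the distribution functions of $\pi_u$ and $\pi_{u'}$ differ by a function $\mathcal D$ with $|\mathcal D(z)|\le C|u-u'|(1+|z|)^J\phi(z)$. Differentiating the quantile function along the segment between the two densities gives
$$\mathcal W_2^2(\pi_u,\pi_{u'})\le\int\frac{\mathcal D^2}{\min(\pi_u,\pi_{u'})}\le C|u-u'|^2 .$$
So each component of $G$ is a $C$-Lipschitz function of $(R_{l0},\dots,R_{lJ})$ in $\mathcal W_2$; the factors $a$ and $1/a$ cancel.

Adding $X\theta_{S^c}$ to the data changes the residual array by at most $C|X\theta_{S^c}|$ in Euclidean norm. Averaging over $l\in I$ gives (12). ∎

## 5. Proof of Theorem 1

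Since $\mathcal E_n\ge n^{-1/2}$, we may assume that $n$ exceeds any fixed constant and that $\mathcal E_n\le1$. Then $1\le s\le a^6n^{1-2/m}$. Thus Lemma 5 and Proposition 6 apply, and $a^2n\ge n^{2/3}$.

The case $A_S=0$ is trivial. Otherwise write $A_S=A'T$, where $TT^\top=I_d$ and $1\le d\le s$. On $\{\hat S=S\}$, equation (1) gives
$$\hat\theta^a-\theta_S=A'\big(T(\varepsilon+\sqrt2ag)+Tv\big).$$
On the same event, the conditional law of $\xi^*$ is the image of $\Pi_{\overline{G^S}}$ under $A'$. The vector $T(\varepsilon+\sqrt2ag)$ has law $\Pi_{F_a}$. We make three comparisons.

1. We have $d_{TV}(N(x,a^2I),N(x',a^2I))\le|x-x'|/a$. So the shift $Tv$ costs at most $|v|/a$.

2. Apply Proposition 4 to $F_a$ and $G^\circ$, with $N=a^2n/C$ and an enlarged $\mu$. Adding $\mathbb P(\Omega^c)$ gives
$$\mathbb E\,d_{TV}(\Pi_{F_a},\Pi_{\overline{G^\circ}})\le Ca^{-3}\sqrt{s/n^{1-2/m}}.$$

3. Couple $\overline{G^\circ}$ and $\overline{G^S}$ optimally, independently in each coordinate, as in [BF]. The coordinate differences are centered, and centering does not increase $\mathcal W_2$. Their image under $T$ therefore has mean square at most $d\,\mathcal W_2^2(G^\circ,G^S)$. By (12),
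$$d_{TV}(\Pi_{\overline{G^\circ}},\Pi_{\overline{G^S}})\le Ca^{-1}\sqrt{s/n}\,|X\theta_{S^c}|.$$

The event $\hat S\ne S$ costs at most $2\,\mathbb P(\hat S\ne S)$. This proves the first assertion.

For coverage we use a standard fact.

**Lemma 7.** Let $H$ be a continuous distribution function and $0<\epsilon\le1$. Suppose that $\sup_x|\mathbb P(W'\le x)-H(x)|\le\epsilon$. Suppose also that a random distribution function $\hat H$ satisfies $\mathbb E\sup|\hat H-H|\le\epsilon$. Then its $(1-\alpha)$-quantile $\hat c$ satisfies $|\mathbb P(W'\le\hat c)-(1-\alpha)|\le3\sqrt\epsilon$.

**Proof.** Outside an event of probability at most $\sqrt\epsilon$, we have $\sup|\hat H-H|\le\sqrt\epsilon$. Then $\hat c$ lies in the deterministic interval $\{x:|H(x)-(1-\alpha)|\le\sqrt\epsilon\}$. Compare $W'$ with the endpoints of that interval. ∎

Let $W^\circ=\|\varepsilon+\sqrt2ag\|_M$. Its distribution function $H$ is continuous, because the level sets of a nonzero seminorm are Lebesgue null. Comparisons 2 and 3 give
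$$\mathbb E\sup_x|\mathbb P^*(W^*\le x)-H(x)|\le C\mathcal E_n. \tag{16}$$
If $M(\beta-\theta_S)=0$, comparison 1 shows that the distribution function of $W^a$ is within $C\mathcal E_n$ of $H$. Lemma 7 completes the proof. ∎

## 6. Proof of Theorem 2

The next lemma adapts Nazarov's argument for Gaussian surface area [Na].

**Lemma 8.** Assume (M) and the score condition of Theorem 2(2). Then $\|\varepsilon\|_M$ has a density bounded by $C\sqrt L$. In particular, this holds for $\|g\|_M$.

**Proof.** Let $\mathbf f=f^{\otimes n}$, a continuous function in $W^{1,1}(\mathbb R^n)$. Write $\nabla\mathbf f=\psi\mathbf f$. The coordinates of $\psi(\varepsilon)$ are independent, centered and sub-Gaussian.

For $x>0$, the polyhedron $\{\|\cdot\|_M\le x\}$ has at most $2k$ facets $\Sigma_j$, with outer unit normals $n_j$. The nonzero $|\ell_i|$ are bounded below. So the coarea formula bounds the density at $x$ by $C\sum_j\int_{\Sigma_j}\mathbf f$.

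The prisms $\mathcal P_j=\operatorname{relint}\Sigma_j+(0,\infty)n_j$ are disjoint, because the nearest point in a convex set is unique. Integration along normal lines gives
$$\int_{\Sigma_j}\mathbf f\le\int_{\mathcal P_j}|n_j\cdot\psi|\,\mathbf f .$$
Summing over $j$ bounds the density by $C\,\mathbb E\max_j|n_j\cdot\psi(\varepsilon)|\le C\sqrt L$. ∎

In all three parts, $\mathbb P(\hat S\ne S)\to0$ and $|v|\sqrt L\to0$. Also $a\|g\|_M=O_p(a\sqrt L)=o_p(L^{-1/2})$. By (1) and (M),
$$W=\|\varepsilon\|_M+o_p(L^{-1/2})=W^\circ+o_p(L^{-1/2}). \tag{17}$$

**Part 1.** By (16) and Lemma 7, $\mathbb P(W^\circ\le\hat c)\to1-\alpha$. Now use (17) and $L\ge\log n$.

**Part 2.** By (17) and Lemma 8, the distribution functions of $W$, $\|\varepsilon\|_M$ and $W^\circ$ differ uniformly by $o(1)$. Apply (16) and Lemma 7.

**Part 3.** Here $L\asymp\log n$, and Lemma 5 applies to $S$ for large $n$ by A6. Either case of A7 gives
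$$\mathcal A:=\sum_l\max_i|\ell_{il}|^3\le\min(n\ell_{\max}^3,\ k\ell_{\max})=o(L^{-9/2}).$$

We recall the standard smoothing used in [ZP, Appendix A]. For $u>0$, compose the soft maximum of $2k$ variables, with parameter $2\log(2k)/u$, with a smooth step of width $u/2$. The result lies between the indicators of $\{\max\le x\}$ and $\{\max\le x+u\}$. The absolute values of its third partial derivatives sum to at most $CL^2u^{-3}$.

Let $Y$ have i.i.d. centered coordinates with variance $\sigma_Y^2\ge c$ and third absolute moment at most $C$. Lindeberg replacement and Lemma 8 give
$$\sup_x\big|\mathbb P(\|Y\|_M\le x)-\mathbb P(\sigma_Y\|g\|_M\le x)\big|\le C\big(L^2u^{-3}\mathcal A+u\sqrt L\big). \tag{18}$$
The right side tends to zero for $u=L^{-3/4}$. By (17), the law of $W$ is therefore asymptotic in Kolmogorov distance to that of $\sigma\|g\|_M$.

It remains to show the same for $W^*$. We may use $G^S$, since $\hat S=S$ with probability tending to one. Each coordinate of $\varepsilon^*+ag^*$ is the sum of the centered versions of
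$$\varepsilon_l,\qquad R_{l0}-\varepsilon_l,\qquad a(U+Z_0),$$
where $l$ is uniform on $I$. We treat the three resulting vectors in turn.

The first has variance $\sigma^2+O_p(n^{-1/2})$ and third absolute moment $O_p(1)$. By (18) and Lemma 8, its seminorm has conditional law asymptotic to that of $\sigma\|g\|_M$.

For the second, A1 and A6 give $|X\theta_{S^c}|^2\le Cn\vartheta\|\theta_{S^c}\|_1=O(n^{1-\alpha_\sigma})$. Hence
$$\sum_{l\in I}(R_{l0}-\varepsilon_l)^2=O_p(s+|X\theta_{S^c}|^2)=O_p(n^{1-\alpha_\sigma}).$$
Under A7(a), Bernstein's inequality bounds its seminorm by
$$O_p\big(\sqrt{Ln^{-\alpha_\sigma}}+L\ell_{\max}n^{(1-\alpha_\sigma)/2}\big).$$
Under A7(b), summing variances bounds it by $O_p(\sqrt{kn^{-\alpha_\sigma}})$. Both bounds are $o_p(L^{-1/2})$.

The third has independent sub-Gaussian coordinates of scale $Ca$, by (13). Its seminorm is $O_p(a\sqrt L)=o_p(L^{-1/2})$.

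Lemmas 8 and 7 now give (2). ∎

## 7. Proof of Theorem 3

We use rare large errors, a device that also appears in lower bounds for Gaussian approximation [KP, CCKK].

Choose $s$ disjoint groups of $n_0=\lfloor n/s\rfloor$ observations. Let the $j$-th column of $X$ be $\sqrt{n/n_0}$ times the indicator of group $j$. Take
$$\beta=(1,\dots,1),\qquad M=I,\qquad\rho=1,\qquad\vartheta=n^{-\nu_0},\quad 0<\nu_0<\tfrac12-\tfrac1m .$$
Then $X^\top X=nI$. Assumptions A1, A2 and A4–A6 hold with $\eta=\alpha_\theta=1/2$, $\delta=3/4$, $\alpha_p=\alpha_M=1$ and $\alpha_\sigma=c/2$.

Uniformly over $\mathcal F$, we have $\mathbb P(\hat S\ne S)\to0$ and $W=\|\varepsilon\|_M+o_p(1)$. Here
$$\|x\|_M=\big(2^{-1/2}+o(1)\big)\max_j\Big|n_0^{-1/2}\sum_{l\in\text{group }j}x_l\Big|.$$

Let $F^{(0)}$ be the centered normal law with $L^m$ norm $\mu^{1/m}/2$. Fix a small constant $\epsilon>0$. Obtain $F^{(1)}$ by adding an independent jump, which equals each of $\pm\frac12(\mu n/\epsilon)^{1/m}$ with probability $\epsilon/(2n)$ and is zero otherwise. By Minkowski's inequality, both laws lie in $\mathcal F$.

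With probability tending to one, the Gaussian part of the errors has seminorm at most $x_n=C_0\sqrt{\log n}$. The constant $C_0$ does not depend on $\epsilon$, and can be chosen to cover the perturbation $\sqrt2ag$ as well.

A vector with exactly one jump has seminorm at least
$$\tfrac14(\mu n/\epsilon)^{1/m}\sqrt{s/n}\ge\tfrac14(\mu/\epsilon)^{1/m}\sqrt{c\log n}.$$
Choose $\epsilon$ so that this is at least $5x_n$. Under $F^{(1)}$, exactly one jump occurs with probability tending to $\epsilon e^{-\epsilon}$. Thus
$$\mathbb P_0(W>2x_n)\to0,\qquad\liminf_n\mathbb P_1(W>3x_n)\ge\epsilon e^{-\epsilon}.$$
The two laws of $W$ are therefore at Lévy distance at least $\epsilon e^{-\epsilon}-o(1)$.

On the other hand, the laws of the data satisfy $\mathbb P_1\ge(1-\epsilon/n)^n\,\mathbb P_0$. Let $E_i$ be the event that $\hat H$ is at distance at least $\epsilon e^{-\epsilon}/3$ from the law of $W$ under $F^{(i)}$. For large $n$, the events $E_0$ and $E_1$ cover the sample space. So either $\mathbb P_0(E_0)\ge1/2$ or $\mathbb P_1(E_1)\ge(1-\epsilon/n)^n/2$.

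The same argument applies to $W^a$. ∎
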